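\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\def\F{{\mathcal F}}
\def\W{{\mathcal W}}
\def\R{{\mathbb R}}

\title{Sensor Cover and the Limits of\\ Linear Cover-Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Sensor Cover problem each sensor has a range and a duration, it can be switched on only once, and we have to monitor a set of targets for as long as possible. If the durations are equal, this amounts to decomposing a multiple covering into many coverings. It is conjectured that in a hereditary family in which thick coverings split into two coverings, they also split into linearly many. We show that with arbitrary durations the corresponding statement is false. The ratio of the load to the best lifetime is unbounded for homothets of a triangle, for octants, and even for balls in a tree, although every $k$-fold covering by balls in a tree splits into $k$ coverings. For trees we determine the worst ratio: it is $\Theta(\log\rho)$ if the durations lie between $1$ and $\rho$.

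For translates of a polygon we prove a dichotomy. The ratio is bounded if the polygon is totally-cover-decomposable, and otherwise it is $\Theta(\log n)$ for $n$ sensors. This verifies P\'alv\"olgyi's conjecture $m_k(P)=O(k)$ for all totally-cover-decomposable open polygons. We also give a negative answer to his question whether $m_k=O(k\cdot m_2)$ holds for multisets of a finite set system.

\medskip
\noindent{\bf Keywords.} Multiple coverings, Decomposability, Sensor networks, Polychromatic coloring.
\end{abstract}

\section{Introduction and Survey}

An instance of the {\em Sensor Cover problem} \cite{BEJVY07} consists of a set of {\em targets} and finitely many {\em sensors}. Each sensor $s$ has a {\em range}, which is a set of targets, and a {\em duration} $d(s)>0$. A {\em schedule} gives each sensor a starting time $t(s)$, and $s$ is then {\em active} in the interval $[t(s),t(s)+d(s))$. A target is {\em monitored} when it lies in the range of an active sensor.

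\medskip
\noindent{\bf Definition.} The {\em lifetime} of an instance is the largest $T$ such that some schedule monitors every target throughout $[0,T)$. The {\em load} of a target is the total duration of the sensors whose range contains it. The {\em load} of the instance is the smallest load of a target, which we assume to be positive. The {\em gap} of the instance is its load divided by its lifetime.
\medskip

The gap is always at least $1$. If all durations are $1$, then load $m$ means that the ranges form an $m$-fold covering of the targets, and the lifetime is the largest number of coverings into which it can be decomposed.

Pach \cite{P86} initiated the study of such decompositions. For a planar set $P$, let $m_k(P)$ be the least $m$ for which every $m$-fold covering of the plane by translates of $P$ splits into $k$ coverings. The set is {\em cover-decomposable} if $m_2(P)$ is finite, and {\em totally-cover-decomposable} if the same is true with arbitrary point sets in place of the plane. The unit disk is not cover-decomposable \cite{PP16}, but open convex polygons are \cite{PT10}. A bound linear in $k$ was obtained for centrally symmetric convex polygons by Aloupis et al.\ \cite{A10}. Gibson and Varadarajan extended it to all convex polygons and to arbitrary durations.

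\medskip
\noindent{\bf Theorem A.} \cite{GV09} {\em For every convex polygon $Q$ there is an $\alpha$ such that every instance with integer durations whose ranges are translates of $Q$ has gap at most $\alpha$. If the ranges are intervals of a line, then the gap is at most $5$.}
\medskip

For concave polygons the answer depends on the wedges. The {\em wedge} of a vertex is the open angular region that the polygon forms at that vertex, moved so that its apex is the origin. Two wedges of angle less than $\pi$ form a {\em Special} pair if neither contains the other, and their closures lie, apart from the apex, in a common open halfplane whose boundary passes through the origin.

\medskip
\noindent{\bf Theorem B.} (i) \cite{PT10} {\em An open polygon without a Special pair of wedges is totally-cover-decomposable.}

(ii) \cite{P10} {\em If a polygon has a Special pair of wedges, then for every $m$ some finite point set has an $m$-fold covering by $\binom{2m}{m}-1$ of its translates that does not split into two coverings.}
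\medskip

For the polygons in (i), the proof in \cite{PT10} gives a polynomial bound on $m_k(P)$ whose degree is exponential in the number of vertices. The method of Theorem~A does not handle wedges that contain one another. P\'alv\"olgyi conjectured in his thesis \cite{Thesis} that $m_k(P)=O(k)$ holds for cover-decomposable concave polygons as well.

These problems also have an abstract form. An instance defines a hypergraph whose vertices are the sensors, with one edge for each target. A family $\F$ of finite hypergraphs is {\em hereditary} if it is closed under deleting edges and under taking traces on subsets of the vertices. Let $m_k(\F)$ be the least $m$ such that every member of $\F$ has a $k$-coloring in which all edges of size at least $m$ contain all colors. A central open problem of the area asks whether $m_2(\F)<\infty$ implies $m_k(\F)=O(k)$; see the survey \cite{DKPPT25}. One case is classical.

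\medskip
\noindent{\bf Theorem C.} \cite{B72} {\em The family $\F$ of balanced hypergraphs satisfies $m_k(\F)=k$ for every $k$.}
\medskip

This covers every hereditary family with $m_2=2$. It applies in particular to closed balls in a tree with positive edge lengths, since these define balanced hypergraphs \cite{T83}.

The fractional form of the problem was recently settled. In \cite{P26} it is shown that the weighted transversal problem of a hereditary family has integrality gap at most $5000\,m_2(\F)$. By linear programming duality, this means that if sensors could be switched on and off at will, then a constant fraction of the load could always be attained, whatever the durations are. Without this freedom, bounds on the gap in terms of the size of the ranges are known \cite{BPRS13}.

Theorems A and C and the fractional result suggest that the durations should not matter. Our first theorem shows that they do. All logarithms are binary.

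\begin{main}\label{thm:gap}
For every $J\ge 2$ there is an instance with durations $1,2,4,\ldots,2^{J-1}$ and with gap larger than $J/2$ whose hypergraph generates a hereditary family with $m_k=k$ for all $k$. If $n$ is its number of sensors, then $J\ge(1-o(1))\log\log n$. Its ranges can be chosen to be

{\rm (i)} balls in a tree, or

{\rm (ii)} homothets of any given nonempty bounded open set in $\R^d$, $d\ge2$, or

{\rm (iii)} translates of an octant in $\R^3$.
\end{main}

Thus the bound for intervals in Theorem~A does not extend from a line to a tree, and the bound for translates does not extend to the homothets of any polygon. For triangles and octants this is a new obstruction: finite coverings by them split into two coverings \cite{KP12}, and into $k$ coverings as soon as their thickness is a suitable polynomial of $k$ \cite{CKMU14}.

The dependence on the durations in Theorem~\ref{thm:gap} is the right one.

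\begin{main}\label{thm:upper}
Let $\F$ be a hereditary family with $m_k(\F)\le Ck$ for all $k$. Every instance whose hypergraph is in $\F$ and whose durations lie in $[1,\rho]$ has gap at most $4C(\lfloor\log\rho\rfloor+1)$. Consequently, for balls in trees the largest gap is $\Theta(\log\rho)$.
\end{main}

For translates of polygons, in contrast, the durations make no difference. Polygons may be open or closed here.

\begin{main}\label{thm:poly}
Let $P$ be a polygon, and consider the instances whose ranges are translates of $P$.

{\rm (i)} If $P$ has no Special pair of wedges, then the gap is bounded by a constant depending only on $P$.

{\rm (ii)} Otherwise the largest gap of an instance with at most $n$ sensors is $\Theta(\log n)$.
\end{main}

\begin{cor}\label{cor:poly}
Every totally-cover-decomposable open polygon satisfies $m_k(P)=O(k)$.
\end{cor}

The thesis \cite{Thesis} also states a version of the abstract problem that imitates coverings of the whole plane. Let $\mathcal S$ be a finite set system. Let $m_k^*(\mathcal S)$ be the least $m$ such that every multiset of members of $\mathcal S$ that covers the {\em entire} ground set $m$ times splits into $k$ coverings. It is asked there whether $m_k^*(\mathcal S)=O(k\cdot m_2^*(\mathcal S))$. Write $R(a,b)$ for the Ramsey number.

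\begin{main}\label{thm:ramsey}
For all $m,k\ge2$ there is a finite set system with $m_2^*\le m$ and $m_k^*>\frac12R(2m-1,k)-k$.
\end{main}

By Kim's theorem \cite{K95}, $m_k^*$ can therefore have order $k^2/\log k$ while $m_2^*=2$. The choice $k=2m-1$ shows that no polynomial of $k$ and $m_2^*$ bounds $m_k^*$.

We do not settle the problem for hereditary families with equal durations. Theorems~\ref{thm:gap} and~\ref{thm:ramsey} show that a positive answer would have to use both the equality of the durations and the heredity. Likewise, Corollary~\ref{cor:poly} makes no claim about polygons that are cover-decomposable without being totally-cover-decomposable.

Theorems~\ref{thm:gap} and~\ref{thm:upper} are proved in Section~\ref{sec:constr}, Theorem~\ref{thm:poly} in Section~\ref{sec:poly}, and Theorem~\ref{thm:ramsey} in Section~\ref{sec:ramsey}.

\section{The Construction -- Proof of Theorems \ref{thm:gap} and \ref{thm:upper}}\label{sec:constr}

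We start from the tree hypergraph of Pach, Tardos and T\'oth \cite{PTT09}, whose edges are the sibling sets and the root-to-leaf paths of a tree. That hypergraph is not $2$-colorable. We enlarge each sibling set by the path above it, and this removes every obstruction to coloring. Related tree constructions were used by Planken and Ueckerdt \cite{PU24} to rule out shallow hitting sets.

The durations will grow along the paths. Short sensors are forced to leave many small, evenly spread holes in the schedule, and the long sensors are then wasted on these holes. This is the fragmentation idea behind Robson's lower bound for online storage allocation \cite{R71}. In our setting the branching of the tree takes over the role of the online adversary.

\subsection{The instance}

Fix $J\ge2$, and put $T=2^J$ and $L=J2^{J-1}$. List the integers $1,\ldots,T-1$ as $t_1,\ldots,t_{T-1}$ so that, if $d_i$ denotes the largest power of $2$ dividing $t_i$, then $d_1\le d_2\le\ldots\le d_{T-1}$. Let $t_T=0$. For $0\le j<J$, exactly $2^{J-j-1}$ of the numbers $d_i$ equal $2^j$. Hence
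\begin{equation}\label{eq:sum}
d_1+\ldots+d_{T-1}=L .
\end{equation}
Moreover,
\begin{equation}\label{eq:div}
t_i,t_{i+1},\ldots,t_T \mbox{ are distinct multiples of } d_i \qquad (1\le i<T).
\end{equation}

Take a rooted tree with levels $0,1,\ldots,T-1$, in which every node of level $i-1$ has $L/d_i$ children. Note that $L/d_i$ is an integer and is at least $2$. Every node other than the root is a sensor, and the sensors of level $i$ have duration $d_i$.

For a node $u$, let $\pi(u)$ be the set of sensors on the path from the root to $u$, including $u$ unless it is the root. Let $\sigma(u)$ be the set of children of $u$. There is one target $x_u$ for each node $u$, and it lies in the ranges of exactly the sensors in
$$E(u)=\pi(u)\cup\sigma(u).$$

If $u$ is not a leaf, then $\sigma(u)$ has total duration $L$. If $u$ is a leaf, then $\pi(u)$ has total duration $L$ by (\ref{eq:sum}). So the load of the instance is $L$.

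\begin{lem}\label{lem:life}
The lifetime of the instance is less than $T$.
\end{lem}

\begin{proof}
Suppose that some schedule monitors all targets at each of the times $t_1,\ldots,t_T$. We find nodes $u_0,\ldots,u_{T-1}$, with $u_i$ on level $i$, such that no sensor of $\pi(u_i)$ is active at any of the times $t_{i+1},\ldots,t_T$.

The root serves as $u_0$. Suppose that $u_{i-1}$ has been found, where $i<T$. Its target is monitored at time $t_i$, but not by a sensor of $\pi(u_{i-1})$. So some child $u_i$ of $u_{i-1}$ is active at time $t_i$. A half-open interval of length $d_i$ contains only one multiple of $d_i$. By (\ref{eq:div}), the sensor $u_i$ is therefore inactive at $t_{i+1},\ldots,t_T$, as required.

The node $u_{T-1}$ is a leaf, so $E(u_{T-1})=\pi(u_{T-1})$. Its target is not monitored at time $t_T$, a contradiction.
\end{proof}

Hence the gap exceeds $L/T=J/2$. There are $n\le L^T$ sensors, so $\log\log n\le J+O(\log J)$. Next we check that with equal durations nothing is lost at all.

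\begin{lem}\label{lem:color}
For every $k$, every set $X$ of sensors has a $k$-coloring in which each set $E(u)\cap X$ receives $\min(k,|E(u)\cap X|)$ different colors.
\end{lem}

\begin{proof}
We color from the root downwards. Suppose that $\pi(u)\cap X$ is already colored, and let $M$ be the set of colors missing from it. If $M$ is empty, color $\sigma(u)\cap X$ arbitrarily. Otherwise color $\sigma(u)\cap X$ with colors from $M$, using as many different ones as possible.

Along a path no color is repeated before all $k$ colors have appeared. So $\pi(u)\cap X$ has $\min(k,|\pi(u)\cap X|)$ colors, and $\sigma(u)\cap X$ adds $\min(|M|,|\sigma(u)\cap X|)$ new ones.
\end{proof}

\subsection{Geometric realizations}

\noindent{\bf Balls in a tree.} We use the same tree, and give length $3^{-i}$ to the edges between levels $i-1$ and $i$. Let $x_u=u$. The range of a sensor $v$ of level $i$ is the closed ball of radius $3^{-i}$ around $v$. Since $\sum_{j>i}3^{-j}<3^{-i}$, the nodes in this ball are $v$, its descendants and its parent. These are exactly the nodes $u$ with $v\in E(u)$, which proves (i).

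\medskip
\noindent{\bf Homothets.} Let $K\subset\R^d$, $d\ge2$, be nonempty, bounded and open.

\begin{lem}\label{lem:fan}
For every $b\ge2$ and every nonempty open set $\Omega\subset\R^d$, there are homothets $K_1,\ldots,K_b\subset\Omega$ of $K$ with a common point such that each $K_i$ contains a nonempty open set disjoint from all the other $K_j$.
\end{lem}

\begin{proof}
Let $a$ be a point of the closure of $K$ farthest from the origin, and let $w$ be a unit vector orthogonal to $a$. Put $K_i=K+i\varepsilon w$. For small $\varepsilon>0$ these sets have a common point. For $j\ne i$ we have $|a+(i-j)\varepsilon w|>|a|$. So the point $a+i\varepsilon w$ lies in the closure of $K_i$, but not in the closure of any other $K_j$. The part of $K_i$ in a small open ball around this point is the required open set. Finally, move the whole configuration into $\Omega$ by a homothety.
\end{proof}

We assign a nonempty open set $\Omega(u)$ to each node, starting with $\R^d$ for the root. If $u$ is a leaf, let $x_u$ be any point of $\Omega(u)$. Otherwise apply Lemma~\ref{lem:fan} in $\Omega(u)$ with $b=|\sigma(u)|$. The resulting homothets are the ranges of the children of $u$, and $x_u$ is a common point of them. For each child $v$, let $\Omega(v)$ be the open subset of its range that avoids the ranges of its siblings.

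The point $x_u$ lies in $\Omega(v)$ for every $v\in\pi(u)$. Hence it is in the range of every such $v$, and it is not in the range of a sibling of $v$ or of a descendant of such a sibling. It also lies in the ranges of all children of $u$. If $u$ has children, then it has at least two, so $x_u\notin\Omega(v)$ for every child $v$. Therefore $x_u$ is in the range of no deeper descendant of $u$. Thus $x_u$ is in exactly the ranges of $E(u)$, which proves (ii).

\medskip
\noindent{\bf Octants.} Every homothet of a suitable triangle in the plane $x+y+z=0$ is the intersection of this plane with a translate of the octant. So (iii) follows from (ii), and Theorem~\ref{thm:gap} is proved. \hfill$\Box$

\begin{remark}\rm
In (ii) the gap does not come from the sparseness of the targets. The ranges are open, so the load is at least $L$ in a neighborhood of each $x_u$. The rest of any large cube can be covered by finitely many small homothets of duration $L$ that contain no $x_u$. We obtain an instance whose targets fill the cube, and Lemma~\ref{lem:life} still applies to it.
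\end{remark}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $L$ be the load, $J=\lfloor\log\rho\rfloor+1$ and $T=L/(4CJ)$. Round the durations down to powers of $2$. This divides the sensors into at most $J$ classes, and each target receives rounded load at least $L/(2J)=2CT$ from one of them. We make this class responsible for the target, and schedule the classes separately.

Consider the class of duration $2^j$. If $2^j\ge T$, start all its sensors at time $0$. Otherwise let $k=\lceil T/2^j\rceil\le 2T/2^j$. A target for which the class is responsible lies in at least $2CT/2^j\ge Ck$ of its ranges. By heredity, the class has a coloring with the colors $0,\ldots,k-1$ in which every such target sees every color. Start the sensors of color $i$ at time $i2^j$. Then all targets are monitored throughout $[0,T)$.

The statement about trees follows from Theorem~C and Theorem~\ref{thm:gap}(i).
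\end{proof}

\section{Translates of Polygons -- Proof of Theorem \ref{thm:poly}}\label{sec:poly}

As usual since \cite{P86}, we dualize and pass to wedges. We then follow the plan of \cite{PT10}, which treats pairs of wedges first and derives the general case from them. The new step is Lemma~\ref{lem:nested}, which reduces a pair of nested wedges to a pair of opposite ones.

\subsection{Preparation}

In this section $S$ is a finite set of points in the plane, possibly with repetitions. Each point has a positive {\em weight}, which is its duration. The weight of a region is the total weight of the points of $S$ in it, and the region is {\em monitored} when it contains an active point. A {\em convex wedge} has angle less than $\pi$. Translates of a wedge or halfplane cut off the same subsets of $S$ as translates of its closure, so we work with open ones.

\begin{defi}
A set $\W$ of convex wedges and halfplanes is {\em schedulable} if there is a $C$ such that every $S$ has a schedule that monitors, throughout $[0,1)$, every translate of a member of $\W$ of weight at least $C$.

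A pair $V,W$ is {\em separable} if there is a $C$ with the following property. Every $S$ with weights at most $1$ has a partition $A\cup B$ such that each translate of $V$ of weight at least $C$ has weight at least $1$ in $A$, and each translate of $W$ of weight at least $C$ has weight at least $1$ in $B$.
\end{defi}

Separability is a weighted form of the asymmetric non-conflicting property of \cite{PT10}. Dividing the weights by $r\ge1$ shows that in both definitions we may replace the threshold $C$ by $Cr$ and the guarantee $1$ by $r$.

\begin{lem}\label{lem:GV}
The wedges of a convex polygon form a schedulable set, and any two of them are separable. A single convex wedge or halfplane is schedulable.
\end{lem}

\begin{proof}
Let $Q$ be a convex polygon and $n=|S|$. After shrinking $S$ sufficiently, every subset cut off by a translate of a wedge of $Q$ is also cut off by a translate of $Q$. Since $s\in Q+x$ if and only if $x\in -Q+s$, we can apply Theorem~A to $-Q$, with the translates of weight at least $\alpha+1$ as targets. Replace each weight $d$ by $\lfloor nd\rfloor$, and ignore the points whose weight becomes $0$. The load is then at least $\alpha n$, so the lifetime is at least $n$. Dividing time by $n$ shows that $C=\alpha+1$ works.

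If the weights are at most $1$, take a schedule that monitors the translates of weight at least $3C$ throughout $[0,3)$. Let $A$ consist of the points that are active at some time in $[0,1)$, and let $B=S\setminus A$. A point that is active at some time in $[2,3)$ belongs to $B$. So each of these translates has weight at least $1$ in both parts.

Every convex wedge is a wedge of a parallelogram. The subsets cut off by the translates of a halfplane are initial segments of a single ordering of $S$, so for a halfplane we can run the points one after the other in this order.
\end{proof}

\subsection{Pairs of wedges}

\begin{lem}\label{lem:easy}
The pair $V,W$ is separable in both of the following cases.

{\rm (i)} $V$ is a halfplane.

{\rm (ii)} $V$ and $W$ are convex wedges, and no open halfplane whose boundary passes through the origin contains both of their closures apart from the apex.
\end{lem}

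\begin{proof}
(i) Order $S$ as at the end of the previous proof. Let $A$ be the shortest initial segment of weight at least $1$, or $A=S$ if there is none. It has weight less than $2$, and it lies in every translate of $V$ of weight at least $1$. So $C=3$ works.

(ii) The sum of the two closures contains a line, as otherwise it would lie in such a halfplane. Hence there is a vector $u\ne0$ in the closure of $V$ such that $-u$ is in the closure of $W$. If $V\cap(-W)$ is nonempty, choose $u$ in this set. If it is empty, then $V$ and $-W$ both have a side in direction $u$, and they lie on opposite sides of the line $\R u$. In that case $V$ and $W$ lie on the same side of this line.

In both cases $V\cap(W+u)$ agrees with $V$ near the origin and with $W+u$ near $u$. Its intersection with a large square is a convex polygon that has $V$ and $W$ among its wedges, and Lemma~\ref{lem:GV} applies.
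\end{proof}

\begin{lem}\label{lem:nested}
Two convex wedges $V\subset W$ are separable.
\end{lem}

\begin{proof}
After a linear transformation we have $W=\{x<0,\ y<0\}$. Then $V=\{f<0,\ g<0\}$, where
$$f(x,y)=-\lambda x+\mu y,\qquad g(x,y)=\lambda'x-\mu'y,$$
and $\lambda,\mu,\lambda',\mu'\ge0$. A small perturbation of $S$ preserves all subsets that can be cut off by translates of $V$ and $W$. So we may assume that no two points have the same $x$-coordinate or the same $y$-coordinate.

The wedges $W$ and $-W$ belong to a square, so they are separable with some constant $C\ge1$. Choose an inclusion-minimal set $S_0\subset S$ such that every translate of $W$ of weight at least $C$ has weight at least $C$ in $S_0$. By minimality, each $z\in S_0$ lies in a translate of $W$ whose weight in $S_0$ is less than $C+1$. Therefore:

\smallskip
\noindent $(*)$ For every $z\in S_0$, the points of $S_0$ that are both to the left of $z$ and below $z$ have total weight less than $C+1$.
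\smallskip

Let $V'$ be a translate of $V$ such that $Y=V'\cap S_0$ has weight at least $3C+4$. We claim that some translate $N$ of $-W$ has weight at least $C$ in $S_0$ and satisfies $N\cap S_0\subset V'$.

Collect points of $Y$ from left to right until their weight reaches $C+1$, and call this set $Y_1$. Define $Y_2$ in the same way from the bottom to the top. Both sets have weight less than $C+2$. Let $a$ be the largest $x$-coordinate in $Y_1$, let $b$ be the largest $y$-coordinate in $Y_2$, and put $N=\{x>a,\ y>b\}$. This quadrant contains $Y\setminus(Y_1\cup Y_2)$, which has weight at least $C$.

Now let $z\in N\cap S_0$. All of $Y_1$ is to the left of $z$, so by $(*)$ some $p\in Y_1$ is above $z$. This gives $f(z)\le f(p)$. In the same way some $q\in Y_2$ is below $z$ and to the right of $z$, so $g(z)\le g(q)$. As $p,q\in V'$, it follows that $z\in V'$, proving the claim.

Apply the separability of $W$ and $-W$ to $S_0$. Let $B\subset S_0$ be the part that belongs to $W$, and let $A=S\setminus B$. A translate of $W$ of weight at least $C$ has weight at least $C$ in $S_0$, and hence at least $1$ in $B$. Consider a translate of $V$ of weight at least $3C+5$. Either it has weight at least $1$ outside $S_0$, or the claim applies and it has weight at least $1$ in $S_0\setminus B$. In both cases it has weight at least $1$ in $A$.
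\end{proof}

\subsection{Many wedges}

\begin{lem}\label{lem:many}
A finite set $\W=\{W_1,\ldots,W_t\}$ of convex wedges and halfplanes without a Special pair is schedulable.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:easy} and~\ref{lem:nested}, all pairs in $\W$ are separable, say with a common constant $C\ge1$. We first prove the following by induction on $t$, as in \cite{PT10}. There is a $C_t$ such that, for every $r\ge1$, every $S$ with weights at most $1$ has a partition $S_1\cup\ldots\cup S_t$ in which each translate of $W_i$ of weight at least $C_tr$ has weight at least $r$ in $S_i$.

We can take $C_1=1$. For $t>1$, partition $S$ for $W_1,\ldots,W_{t-1}$, with $Cr$ in place of $r$. Then split the $i$th part between $W_i$ and $W_t$, with threshold $Cr$ and guarantee $r$. Let $S_i$ be the share of $W_i$, and let $S_t$ be the union of the shares of $W_t$. A translate of $W_t$ of weight at least $(t-1)Cr$ has weight at least $Cr$ in one of the $t-1$ parts. Hence $C_t=C\max(C_{t-1},t-1)$ works.

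Now let $S$ be arbitrary. Start the points of weight larger than $1$ at time $0$. This takes care of all translates that contain such a point, so we may assume that there are none. By Lemma~\ref{lem:GV}, there is an $r\ge1$ such that each $W_i$ alone is schedulable with constant $r$. Take the partition above, and schedule $S_i$ for $W_i$. Every translate of weight at least $C_tr$ is then monitored throughout $[0,1)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
(i) Represent the sensor with range $P+s$ by the point $s$, and the target $x$ by the polygon $-P+x$. Let $\W$ consist of the convex wedges of $-P$ and of the halfplanes bounded by lines through the origin parallel to its sides. It has no Special pair, so it is schedulable with some constant $C$.

Divide the plane into equal square cells so small that, within any one cell, each translate of $-P$ that meets the cell agrees with a halfplane or with a translate of a wedge of $-P$. Every translate of $-P$ meets at most $K$ cells, where $K$ depends only on $P$. Schedule the points of each cell separately by Lemma~\ref{lem:many}.

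A translate of $-P$ of weight at least $2KC$ has weight at least $2C$ in some cell. A wedge of angle larger than $\pi$ is the union of two halfplanes. So in every case the points of this cell that lie in the translate include a set of weight at least $C$ that is cut off from the points of the cell by a translate of a member of $\W$. Hence load $2KC$ guarantees lifetime $1$. Rescaling time, we see that the gap is at most $2KC$.

(ii) Give duration $1$ to the translates in Theorem~B(ii). There are fewer than $4^m$ of them, and the load is at least $m$. If the lifetime exceeded $1$, then the sensors active at time $0$ and those active at time $1$ would form two disjoint coverings. So the gap is at least $m$, which gives the lower bound.

The upper bound is the standard random schedule; compare \cite{BEJVY07}. Suppose that the load is $L$. The arrangement of $n$ translates has $O(n^2)$ faces of all dimensions, so we may assume that there are $O(n^2)$ targets. Start the sensors of duration at least $1$ at time $0$, and discard the targets in their ranges. Ignore the sensors of duration less than $1/n$, and round the other durations down to powers of $2$. Every remaining target still has load at least $(L-1)/2$.

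Place each sensor independently on a uniformly random dyadic subinterval of $[0,1)$ of its own length. There are at most $2n$ dyadic intervals of the shortest length used. A given target is left unmonitored on a given one of them with probability at most $e^{-(L-1)/2}$. If $L$ is a sufficiently large multiple of $\log n$, then the union bound yields a schedule of lifetime $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
By Theorem~B(ii), $P$ has no Special pair. By compactness, an $m$-fold covering of the plane by open translates contains a locally finite $m$-fold covering. For this covering each cell in the proof of Theorem~\ref{thm:poly}(i) contains finitely many points, so that proof applies with all durations equal to $1$. If $m\ge2KCk$, we obtain a schedule that monitors the plane throughout $[0,k)$. The sensors active at the times $0,1,\ldots,k-1$ form $k$ disjoint coverings.
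\end{proof}

\section{Multisets of a Set System -- Proof of Theorem \ref{thm:ramsey}}\label{sec:ramsey}

We build a set system whose minimal coverings are the stars of a Ramsey graph. The link between Ramsey numbers and the packing and covering numbers of hypergraphs is well known; see Ding, Seymour and Winkler \cite{DSW94}.

We may assume that $R(2m-1,k)\ge2k$, since otherwise the statement is trivial. Take a graph on $R(2m-1,k)-1$ vertices with no clique of size $2m-1$ and no independent set of size $k$. Repeatedly delete vertices of degree at most $1$. The deleted vertices induce a forest, so there are at most $2k-2$ of them. The remaining graph $G$ has minimum degree at least $2$ and more than $R(2m-1,k)-2k$ vertices.

An {\em edge cover} is a set of edges that touches every vertex of $G$. The ground set of our system consists of all edge covers. For each edge $e$, the system has the set $F_e$ of those edge covers that contain $e$. These sets are distinct, because the complement of any single edge is an edge cover.

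The sets $F_e$ with $e\in X$ cover the ground set exactly if the complement of $X$ is not an edge cover. This happens exactly if $X$ contains a {\em star}, that is, all edges at some vertex.

Take every $F_e$ once. Each edge cover has at least $|V(G)|/2$ edges, so this is a covering of thickness at least $|V(G)|/2$. A decomposition into $k$ coverings would give $k$ pairwise disjoint stars, and hence an independent set of size $k$. Therefore
$$m_k^*>\frac{|V(G)|}{2}>\frac12R(2m-1,k)-k.$$

It remains to prove that $m_2^*\le m$. Consider an $m$-fold covering in which $F_e$ has multiplicity $w(e)\ge0$. Thus every edge cover has total multiplicity at least $m$. Call a vertex {\em full} if all edges at it have positive multiplicity. The other vertices can be touched by edges of multiplicity $0$. So there is a full vertex, and every set of edges that touches all full vertices has total multiplicity at least $m$.

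If there is only one full vertex, then all edges at it have multiplicity at least $m\ge2$, and its star can be used twice. Suppose that there are at least two. If every two full vertices were joined by an edge of multiplicity $1$, then they would form a clique of size at most $2m-2$. At most $m-1$ edges of this clique would touch all of them, which is impossible. Hence some two full vertices are either non-adjacent or joined by an edge of multiplicity at least $2$. Their stars give two disjoint coverings in the multiset. \hfill$\Box$

\section{Concluding Remarks}

We have not tried to optimize the constants. Theorems~\ref{thm:gap} and~\ref{thm:upper} determine the gap for balls in trees in terms of the durations. In terms of the number of sensors, Theorem~\ref{thm:gap} and the random schedule only place it between $\Omega(\log\log n)$ and $O(\log n)$.

\begin{quest}
Is the gap $O(\log\log n)$ for balls in trees, and for homothets of a triangle?
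\end{quest}

The approximation algorithms of \cite{GV09} are analyzed by comparing their schedules with the load. By Theorem~\ref{thm:gap}, no such analysis can give a constant factor for the two families above. By \cite{P26}, comparison with the best schedule that may switch sensors on and off cannot do so either. An algorithm that is measured against a better upper bound is not ruled out.

\begin{quest}
Can the lifetime be approximated within a constant factor in polynomial time for balls in trees, or for homothets of a triangle?
\end{quest}

Finally, Theorem~\ref{thm:ramsey} leaves open the weaker question of \cite{Thesis} whether $m_3^*$ can be bounded by some function of $m_2^*$.

\begin{thebibliography}{99}\small

\bibitem{A10} G. Aloupis, J. Cardinal, S. Collette, S. Langerman, D. Orden and P. Ramos, Decomposition of multiple coverings into more parts, {\em Discrete Comput. Geom.} 44 (2010), 706--723.

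\bibitem{B72} C. Berge, Balanced matrices, {\em Math. Programming} 2 (1972), 19--31.

\bibitem{BPRS13} B. Bollob\'as, D. Pritchard, T. Rothvo{\ss} and A. Scott, Cover-decomposition and polychromatic numbers, {\em SIAM J. Discrete Math.} 27 (2013), 240--256.

\bibitem{BEJVY07} A. L. Buchsbaum, A. Efrat, S. Jain, S. Venkatasubramanian and K. Yi, Restricted strip covering and the sensor cover problem, {\em Proc. SODA 2007}, 1056--1063.

\bibitem{CKMU14} J. Cardinal, K. Knauer, P. Micek and T. Ueckerdt, Making octants colorful and related covering decomposition problems, {\em SIAM J. Discrete Math.} 28 (2014), 1948--1959.

\bibitem{DKPPT25} G. Dam\'asdi, B. Keszegh, J. Pach, D. P\'alv\"olgyi and G. T\'oth, Coloring geometric hypergraphs: a survey, arXiv:2512.09509.

\bibitem{DSW94} G. Ding, P. Seymour and P. Winkler, Bounding the vertex cover number of a hypergraph, {\em Combinatorica} 14 (1994), 23--34.

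\bibitem{GV09} M. Gibson and K. Varadarajan, Decomposing coverings and the planar sensor cover problem, {\em Proc. FOCS 2009}, 159--168; arXiv:0905.1093.

\bibitem{KP12} B. Keszegh and D. P\'alv\"olgyi, Octants are cover-decomposable, {\em Discrete Comput. Geom.} 47 (2012), 598--609.

\bibitem{K95} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, {\em Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{P86} J. Pach, Covering the plane with convex polygons, {\em Discrete Comput. Geom.} 1 (1986), 73--81.

\bibitem{PP16} J. Pach and D. P\'alv\"olgyi, Unsplittable coverings in the plane, {\em Adv. Math.} 302 (2016), 433--457.

\bibitem{PTT09} J. Pach, G. Tardos and G. T\'oth, Indecomposable coverings, {\em Canad. Math. Bull.} 52 (2009), 451--463.

\bibitem{P10} D. P\'alv\"olgyi, Indecomposable coverings with concave polygons, {\em Discrete Comput. Geom.} 44 (2010), 577--588.

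\bibitem{Thesis} D. P\'alv\"olgyi, {\em Decomposition of Geometric Set Systems and Graphs}, PhD thesis, EPFL, 2010; arXiv:1009.4641.

\bibitem{P26} D. P\'alv\"olgyi, Note on polychromatic coloring of hereditary hypergraph families III, arXiv:2611.28664.

\bibitem{PT10} D. P\'alv\"olgyi and G. T\'oth, Convex polygons are cover-decomposable, {\em Discrete Comput. Geom.} 43 (2010), 483--496.

\bibitem{PU24} T. Planken and T. Ueckerdt, Polychromatic colorings of geometric hypergraphs via shallow hitting sets, {\em Proc. SoCG 2024}.

\bibitem{R71} J. M. Robson, An estimate of the store size necessary for dynamic storage allocation, {\em J. ACM} 18 (1971), 416--423.

\bibitem{T83} A. Tamir, A class of balanced matrices arising from location problems, {\em SIAM J. Algebraic Discrete Methods} 4 (1983), 363--370.

\end{thebibliography}

\end{document}
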